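\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\hb}{\bar{\mathbf{h}}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
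\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Uplink Capacity of Massive MIMO with\\ Spatially Correlated Rician Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the uplink capacity of Massive MIMO (multiple-input multiple-output) under spatially correlated Rician block fading that is unknown to all terminals. \"Ozdogan, Bj\"ornson, and Larsson bounded this capacity from below using maximum ratio combining, and later works used better combiners. We derive a log-determinant expression that Gaussian signaling attains, and that no code or receiver exceeds, up to a gap that is independent of the number of antennas, the line-of-sight components, and the pilot assignment. This determines the capacity region within a constant for one cell, for cooperating cells and, under standard assumptions, for two non-cooperating cells. For any number of cells, we obtain a necessary and sufficient condition for all users to reach the interference-free spectral efficiency (SE) up to a constant. If a block has at least as many data samples as there are users, it suffices that no two pilot-sharing users have asymptotically parallel covariance matrices. Without line-of-sight, this is also necessary. Earlier results required orthogonality or linear independence. Finally, we show that for three or more cells the expression cannot in general determine the entire region within a constant.
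\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, spatially correlated Rician fading, pilot contamination, capacity region, spectral efficiency.
\end{IEEEkeywords}

\section{Introduction}

A Massive MIMO base station (BS) uses a large number $M$ of antennas to receive from many user equipments (UEs) at once. The channels must be learned within each coherence block, so pilots are reused across cells, and the resulting pilot contamination can keep the spectral efficiency (SE) bounded as $M\to\infty$ \cite{Marzetta}. \"Ozdogan, Bj\"ornson, and Larsson \cite{OBL} analyzed this effect for spatially correlated Rician fading, in which any link may have a line-of-sight (LoS) path. They obtained closed-form lower bounds on the uplink (UL) capacity with maximum ratio (MR) combining \cite[Th.~1]{OBL}. Their SE grows without bound if the covariance matrices of pilot-sharing UEs are asymptotically \emph{orthogonal}, and is otherwise limited by coherent interference \cite[Th.~7]{OBL}.

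Better combiners need less. With multi-cell minimum mean squared error (MMSE) combining and Rayleigh fading, the SE grows as $\log_2 M$, times the fraction of samples that carry data, if these matrices are asymptotically \emph{linearly independent} \cite{BHS}. This was extended to Rician intra-cell links in \cite{BKA}, and cheaper combiners give unbounded SE under the same condition \cite{Neumann,DISC}. Decoding the interference after pilot-based channel estimation was studied in \cite{Shlezinger,Motlagh}, and it gives unbounded SE even for uncorrelated fading \cite{Motlagh}. Blind methods also use the data samples \cite{Muller}, and they can remove the contamination when the block length grows with $M$ \cite{Yin}.

Fewer converse results are available. Scaling laws for energy detection with independent antennas were given in \cite{Chowdhury}. Yang and Combes \cite{YC} found the large-array capacity of point-to-point channels up to $o(1)$, in terms of the Fisher information, for bounded inputs and a regular one-to-one parametrization of the output distribution. At high signal-to-noise ratio and fixed $M$, Jacobian ranks have been used to compute noncoherent pre-log factors \cite{Koliander,Xiong}. We are not aware of a matching converse for the multi-user model of \cite{OBL}.

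\subsection{Main Contributions}

The prior works leave three questions open. First, it is not known how far the achievable SEs are from the capacity. Second, orthogonality and linear independence are only sufficient conditions. Third, these conditions do not describe the loss when the matrices are dependent or nearly so. We keep the UL model of \cite{OBL}, including its contaminated pilots and finite coherence block, and allow arbitrary codes and receivers:

\begin{itemize}
\item We prove upper and lower bounds that match within a constant, for every $M$ and without assumptions on the channel statistics (Theorem~\ref{thGap}). They give the capacity region of a single cell, or of cooperating cells, within a constant. The bounds have a closed form when there are at least as many data samples as UEs (Theorem~\ref{thClosed}).

\item For any number of non-cooperating cells, we find a necessary and sufficient condition for all UEs to reach the interference-free SE (Theorem~\ref{thFull}). With at least as many data samples as UEs, the right angle between covariance matrices required in \cite[Th.~7]{OBL} can be replaced by any positive angle, and this cannot be weakened (Theorem~\ref{thAngle}). We also find the capacity without pilots (Theorem~\ref{thNoPilot}).

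\item We determine the entire capacity region of two cells within a constant (Theorem~\ref{thTwo}). We prove that no such characterization in terms of our expression holds in general for three or more cells (Theorem~\ref{thThree}).
\end{itemize}

The proofs build on several known ideas. Bounding an entropy through B\'ezout's theorem is taken from \cite{Koliander}. Our covering lemma follows the Vitushkin--Yomdin approach to polynomial images \cite{Yomdin}, and it is turned into an information bound as in \cite{YangBarron}. The two-cell converse is a strong-interference argument \cite{Sato}, and Theorem~\ref{thThree} uses the alignment construction of \cite{Etkin}.

\section{Channel and System Model}

There are $L$ cells and $N$ single-antenna UEs in total, indexed by $\cU=\{1,\dots,N\}$. BS $j$ has $M_j$ antennas and serves the set $\cU_j$. The channel from UE $k$ to BS $j$ is
\begin{equation}
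\bv{h}^j_k\sim\CN\big(\hb^j_k,\bR^j_k\big),
\end{equation}
where $\hb^j_k$ is the LoS component and $\bR^j_k$ is positive semi-definite. The channels are constant over a block of $\tau_c$ samples and independent across links and blocks. All terminals know the statistics, but none knows the realizations. We absorb the ratio of transmit power to noise power into $\hb^j_k$ and $\bR^j_k$, and define
\begin{equation}
\rho=\max_{j,k}\|\bR^j_k\|_2 .
\end{equation}

Each block contains $\tau_p\ge0$ pilot samples and $\tau_u\ge1$ UL data samples, where $\tau_p+\tau_u\le\tau_c$. UE $k$ sends a fixed pilot $\bphi_k\in\mathbb{C}^{\tau_p}$ with $\|\bphi_k\|^2=\tau_p$, followed by data $\bx_k\in\mathbb{C}^{\tau_u}$. With $\bv{u}_k=[\bphi_k^T\ \bx_k^T]^T$, BS $j$ receives
\begin{equation}
\bY_j=\sum_{k\in\cU}\bv{h}^j_k\bv{u}_k^T+\bv{N}_j ,
\end{equation}
where $\bv{N}_j$ has independent $\CN(0,1)$ entries. For $\cS\subseteq\cU$, the matrix $\bX_\cS$ has columns $\bx_k$, $k\in\cS$. We write $\bX=\bX_\cU$ and $\cS^c=\cU\setminus\cS$.

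A code spans $\nu$ blocks. We indicate block $b$ by $[b]$ and the whole sequence by the superscript $\nu$. The UEs have independent messages and no feedback, and each codeword satisfies $\sum_b\|\bx_k[b]\|^2\le\nu\tau_u$. BS $j$ decodes the messages of $\cU_j$ from $\bY_j^\nu$. The SE of UE $k$, denoted by $\SE_k$, is its number of message bits divided by $\nu\tau_c$. The capacity region is the closure of the set of SE tuples that are achievable with vanishing error probability. The UL expressions in \cite{OBL} describe points in this region.

\section{Statistics of the Received Block}

In this section, we fix a BS and omit its index. Given $\bX$, the vector $\bv{y}=\mathrm{vec}(\bY)$ has the distribution $P_{\bX}=\CN(\bmu,\bSig)$, where
\begin{equation}
\bmu=\sum_{k\in\cU}\bv{u}_k\otimes\hb_k,\qquad
\bSig=\bI+\sum_{k\in\cU}\bv{u}_k\bv{u}_k^H\otimes\bR_k .
\end{equation}
The data appear linearly in $\bmu$ and in the data-pilot part of $\bSig$, and quadratically in the data-data part of $\bSig$. We define the \emph{signature} of UE $k$ as
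\begin{equation}
\ba_k=\begin{bmatrix}\hb_k\\ \bphi_k^*\otimes\mathrm{vec}(\bR_k)\end{bmatrix},\qquad\text{so that}\quad
\ba_k^H\ba_l=\hb_k^H\hb_l+\bphi_k^T\bphi_l^*\,\tr(\bR_k\bR_l).
\end{equation}
The contribution of the data of the UEs in $\cS$ is then collected in
\begin{equation}\label{Phi}
\Phi_\cS(\bX)=\Big(\sum_{k\in\cS}\bx_k\otimes\ba_k,\ \ \sum_{k\in\cS}\bx_k\bx_k^H\otimes\bR_k\Big),
\end{equation}
which we view as a vector in a real Euclidean space. The next two lemmas show that the BS observes this vector at a resolution that does not depend on the number of antennas.

\begin{lemma}\label{lemKL}
If $\bX$ and $\bX'$ differ only in the columns in $\cS$, then the relative entropy, in nats, satisfies
\[
\KL(P_{\bX}\|P_{\bX'})\le2\|\Phi_\cS(\bX)-\Phi_\cS(\bX')\|^2 .
\]
\end{lemma}

\begin{lemma}\label{lemEst}
Every unit-norm real linear functional of $\Phi_\cS(\bX)$ can be estimated from $(\bY,\bX_{\cS^c})$ with a mean absolute error, given $\bX$, of at most $4\sqrt N\big(1+\rho\sum_{k\in\cU}\|\bv{u}_k\|^2\big)$.
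\end{lemma}

\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{appStat}.
\end{IEEEproof}

The response of $(\bX_\cS,\Phi_\cS(\bX))$ to a small perturbation $\bDel$ of $\bX_\cS$, with columns $\bdel_k$, is described by the quadratic form
\begin{equation}\label{Q}
Q_{\bX}(\bDel)=\|\bDel\|_F^2+\Big\|\sum_{k\in\cS}\bdel_k\otimes\ba_k\Big\|^2
+\Big\|\sum_{k\in\cS}\big(\bdel_k\bx_k^H+\bx_k\bdel_k^H\big)\otimes\bR_k\Big\|_F^2 .
\end{equation}
We let $\det Q_{\bX}$ denote its determinant as a form in the $2\tau_u|\cS|$ real and imaginary parts of $\bDel$.

\section{Uplink Spectral Efficiency with Optimal Processing}

For BS $j$ and $\cS\subseteq\cU$, define
\begin{equation}\label{F}
F_j(\cS)=\frac{1}{2\tau_c}\E\{\log_2\det Q_{\bX}\}\quad\text{[bit/s/Hz]},
\end{equation}
where $\bX_\cS$ has independent $\CN(0,1)$ entries, and let $F_j(\emptyset)=0$. The gap in our bounds is
\begin{equation}\label{gap}
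\Gamma=c\,\frac{\tau_u}{\tau_c}\log_2\big(2N\tau_c(1+\rho)\big),
\end{equation}
where $c$ is a sufficiently large absolute constant.

\subsection{Matching Upper and Lower Bounds}

\begin{theorem}\label{thGap}
Let the antenna numbers, LoS components, covariance matrices, and pilots be arbitrary. For every $j$, $\cS$, and $\nu$, all inputs that satisfy the power constraint on average obey
\begin{equation}\label{upper}
\frac{1}{\nu\tau_c}I\big(\bX_\cS^\nu;\bY_j^\nu\,\big|\,\bX_{\cS^c}^\nu\big)\le F_j(\cS)+|\cS|\Gamma ,
\end{equation}
with mutual information in bits. Independent $\CN(0,1)$ data symbols give
\begin{equation}\label{lower}
\frac{1}{\tau_c}I\big(\bX_\cS;\bY_j\,\big|\,\bX_{\cS^c}\big)\ge F_j(\cS)-|\cS|\Gamma .
\end{equation}
\end{theorem}

\begin{corollary}\label{corRegion}
Let $[x]^+=\max(x,0)$.
\begin{enumerate}
\item[(a)] Every achievable tuple satisfies $\sum_{k\in\cS}\SE_k\le F_j(\cS)+|\cS|\Gamma$ for all $j$ and $\cS\subseteq\cU_j$.
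\item[(b)] If $\sum_{k\in\cS}\SE_k\le\min_jF_j(\cS)$ for all $\cS\subseteq\cU$, then the tuple $([\SE_k-\Gamma]^+)_k$ is achievable.
\item[(c)] The SEs $[F_j(\cU)-F_j(\cU\setminus\{k\})-2N\Gamma]^+$, for $k\in\cU_j$ and $j=1,\dots,L$, are simultaneously achievable.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The theorem and the corollary are proved in Appendix~\ref{appGap}.
\end{IEEEproof}

For $L=1$, parts (a) and (b) place the capacity region within $\Gamma$ per UE of an explicit polytope. The same holds for BSs that decode jointly, because stacking their antennas gives block-diagonal covariance matrices with the same $\rho$. Since the gap is uniform in the statistics, the result also covers covariance matrices and LoS components that approach each other at any rate as the arrays grow. We have not optimized $c$, so the bounds describe the large-array behavior and are not intended for numerical prediction at moderate array sizes.

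\subsection{Closed-Form Expression}

Number the UEs in $\cS$ as $1,\dots,s$ and omit the BS index. Let $\bv{V}\in\mathbb{C}^{s\times s}$ have the entries
\begin{equation}
[\bv{V}]_{kl}=\ba_k^H\ba_l+\begin{cases}1+2\|\bR_k\|_F^2 & k=l,\\ 0& k\ne l.\end{cases}
\end{equation}
Let $\bv{W}\in\mathbb{R}^{s^2\times s^2}$ be indexed by pairs in lexicographic order, with $2\tr(\bR_k\bR_l)$ in position $((k,l),(l,k))$ and zeros elsewhere.

\begin{theorem}\label{thClosed}
If $s\le\tau_u$, then $|F_j(\cS)-\bar F_j(\cS)|\le s\Gamma$, where
\begin{equation}\label{closed}
\bar F_j(\cS)=\frac{\tau_u-s}{\tau_c}\log_2\det\bv{V}
+\frac{1}{2\tau_c}\log_2\det\begin{bmatrix}\bI_s\otimes\bv{V}&\bv{W}\\ \bv{W}&\bI_s\otimes\bv{V}^*\end{bmatrix}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{appClosed}.
\end{IEEEproof}

The statistics enter \eqref{closed} only through $\hb_k^H\hb_l$ and $\tr(\bR_k\bR_l)$, and a pilot acts as an extra LoS component. The simulation setup of \cite{OBL} has $N=160$, $\tau_p=10$, and $\tau_c=200$, so $N\le\tau_u$ when the rest of the block is used for UL data. For a single UE, with $\alpha=\|\ba_k\|^2$ and $\kappa=\|\bR_k\|_F^2$, we get
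\begin{equation}\label{single}
\tau_c\bar F_j(\{k\})=(\tau_u-1)\log_2(1+\alpha+2\kappa)+\tfrac12\log_2(1+\alpha+4\kappa)+\tfrac12\log_2(1+\alpha).
\end{equation}
The dependence of $\Gamma$ on $\rho$ cannot be removed. For one antenna, one UE, no LoS, and $\tau_p=1$, \eqref{single} grows as $2\tau_u\log_2\rho$, while a block carries at most $\tau_u\log_2(1+\rho)$ bits.

\section{Asymptotic Analysis}

We now let $M_1=\dots=M_L=M\to\infty$, with the cells, the UEs, the pilots, and the block structure fixed. Any two pilots are either identical or orthogonal, and $\cP_k$ is the set of UEs that use the pilot of UE $k$. We adopt the first two assumptions of \cite{OBL}. The third one, on asymptotically orthogonal LoS components, is not needed.

\begin{assumption}
For all $j$ and $k$, $\limsup_M\|\bR^j_k\|_2<\infty$ and $\liminf_M\frac1M\tr(\bR^j_k)>0$.
\end{assumption}

\begin{assumption}
For all $j$ and $k$, $\limsup_M\frac1M\|\hb^j_k\|^2<\infty$.
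\end{assumption}

These assumptions give $\Gamma=O(1)$, $\|\bR^j_k\|_F^2=\Theta(M)$, and $\|\ba^j_k\|^2=O(M)$. By Corollary~\ref{corRegion}(a) and \eqref{single}, no UE can exceed $\frac{\tau_u}{\tau_c}\log_2M+O(1)$. This is also the SE of a UE that is alone and has its channel known at the BS.

\begin{definition}
The network has \emph{full SE} if $\SE_k\ge\frac{\tau_u}{\tau_c}\log_2M-O(1)$ is achievable for all UEs simultaneously.
\end{definition}

\begin{definition}
The angle $\theta^j_{ki}\in[0,\pi/2]$ between two covariance matrices is given by
\begin{equation}
\cos\theta^j_{ki}=\frac{\tr(\bR^j_k\bR^j_i)}{\|\bR^j_k\|_F\|\bR^j_i\|_F}.
\end{equation}
The LoS component $\hb^j_k$ is \emph{resolvable} if its squared distance to $\mathrm{span}\{\hb^j_i:i\ne k\}$ is $\Theta(M)$.
\end{definition}

Asymptotic spatial orthogonality in the sense of \cite{OBL} means that $\theta^j_{ki}\to\pi/2$. Below, a region is \emph{within $O(1)$} of the capacity region if every achievable tuple satisfies its inequalities up to $O(1)$, and each of its tuples becomes achievable when the entries $\SE_k$ are replaced by $[\SE_k-O(1)]^+$.

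\subsection{Asymptotic Spectral Efficiency with Pilot Contamination}

\begin{theorem}\label{thFull}
Under Assumptions 1--2, the network has full SE if and only if
\begin{equation}\label{cond}
F_j(\cU)-F_j(\cU\setminus\{k\})\ge\frac{\tau_u}{\tau_c}\log_2M-O(1)\qquad\text{for all $j$ and $k\in\cU_j$}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{appFull}.
\end{IEEEproof}

This theorem holds for any block length. It contains the linear independence condition of \cite{BHS,BKA}. Indeed, if $\tau_p\ge1$ and $\bR^j_k$ has squared distance $\Theta(M)$ to the span of the other matrices in its pilot group, then the middle term of \eqref{Q} is at least of order $M\|\bdel_k\|^2$. A Schur complement then gives \eqref{cond}. When $\tau_u\ge N$, the last term of \eqref{Q} permits a much weaker condition.

\begin{theorem}\label{thAngle}
Let Assumptions 1--2 hold, with $\tau_p\ge1$ and $\tau_u\ge N$. Consider the triples $(j,k,i)$ with $k\in\cU_j$ and $i\in\cP_k\setminus\{k\}$.
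\begin{enumerate}
\item[(a)] The network has full SE if, for every triple, $\liminf_M\theta^j_{ki}>0$ or one of $\hb^j_k$ and $\hb^j_i$ is resolvable.
\item[(b)] The network does not have full SE if, for some triple, $\liminf_M\theta^j_{ki}=0$ and $\hb^j_k=\hb^j_i=\bv{0}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{appAngle}.
\end{IEEEproof}

The condition in (a) is thus necessary and sufficient whenever each LoS component is either zero or resolvable. This includes correlated Rayleigh fading, as well as the uniform linear array model of \cite{OBL} when the LoS paths have distinct spatial frequencies.

\subsection{Asymptotic Spectral Efficiency without Pilots}

\begin{theorem}\label{thNoPilot}
Let Assumptions 1--2 hold, with $\tau_p=0$ and $\tau_u\ge N$. If $\liminf_M\theta^j_{ki}>0$ for all $j$, $k\in\cU_j$, and $i\ne k$, then the capacity region is within $O(1)$ of the box
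\begin{equation}\label{box}
\SE_k\le\frac{\tau_u-\frac12}{\tau_c}\log_2M+\frac{1}{2\tau_c}\log_2\big(1+\|\hb^j_k\|^2\big),\qquad k\in\cU_j,\quad j=1,\dots,L.
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{appAngle}.
\end{IEEEproof}

In a block used only for the UL, the pre-log factor $1-\tau_p/\tau_c$ of \cite{BHS,BKA} is therefore improved to at least $1-1/(2\tau_c)$, for all UEs at once. The remaining half sample corresponds to the common phase of a UE's symbols, which only an LoS component reveals.

\subsection{Asymptotic Capacity Region of Two or More Cells}

\begin{theorem}\label{thTwo}
Let Assumptions 1--2 hold, with $L=2$, $\tau_p\ge1$, and orthogonal pilots within each cell. Then the capacity region is within $O(1)$ of the region
\begin{equation}\label{two}
\sum_{k\in\cS}\SE_k\le\min\{F_1(\cS),F_2(\cS)\},\qquad \cS\subseteq\cU .
\end{equation}
\end{theorem}

\begin{IEEEproof}
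See Appendix~\ref{appFull}.
\end{IEEEproof}

It is natural to ask whether the functions $F_j$ determine the capacity region within $O(1)$ for every $L$. They do not.

\begin{theorem}\label{thThree}
Let each of $L\ge3$ cells have $K$ UEs and reuse the same $\tau_p=K$ orthogonal pilots, and let $\tau_u<(L-2)K$. Let $\hb^j_k=\bv{0}$ and $\bR^j_k=\beta^j_k\bI_M$. In network A, all $\beta^j_k$ equal $1$. In network B, $\beta^j_k=\sqrt2$ for $k\in\cU_j$ and $\beta^j_k=1$ otherwise. Then every $F_j(\cS)$ is the same in both networks up to $O(1)$, but the sum capacities satisfy
\begin{equation}\label{AB}
C_A\le\frac{K\tau_u+\tau_u^2/2}{\tau_c}\log_2M+O(1),\qquad
C_B\ge\Big(\frac{LK\tau_u}{2\tau_c}-o(1)\Big)\log_2M .
\end{equation}
In particular, $C_B-C_A$ grows at least as a positive multiple of $\log_2M$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{appThree}.
\end{IEEEproof}

\subsection{Discussion on the Asymptotic Behaviors}

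The reason why pairwise conditions suffice is that the second entry of \eqref{Phi} is a trilinear decomposition. When the $\bx_k$ are linearly independent, such a decomposition is unique up to scaling and order if no two $\bR_k$ are parallel \cite{Kruskal}. A combiner that is computed from the pilots alone cannot use this structure.

As an example, take three single-UE cells with one common pilot, no LoS, and $\tau_u\ge3$. At every BS, let
\[
\bR_1=\mathrm{diag}(2,1,2,1,\dots),\qquad \bR_2=\mathrm{diag}(1,2,1,2,\dots),\qquad \bR_3=\bR_1+\bR_2 .
\]
The MMSE channel estimates satisfy $\hat{\bv{h}}_3=\hat{\bv{h}}_1+\hat{\bv{h}}_2$. Hence, for any combiner $\bv{v}$ computed from the pilots, each of the three numbers $|\E\{\bv{v}^H\bv{h}_k\}|^2$ is at most twice the sum of the other two. The effective signal-to-interference-plus-noise ratio used in \cite{OBL} is then at most $2$, for every $M$ and every such combiner. By Theorem~\ref{thAngle}, the network nevertheless has full SE.

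As a second example, take the uncorrelated Rayleigh model of \cite{Marzetta}, $\bR^j_k=\beta^j_k\bI_M$, with two cells, $K=\tau_p$ UEs per cell, and $\tau_u\ge2K$. Suppose that $p$ pilots are used twice in $\cS$. The form \eqref{Q0} in Appendix~\ref{appClosed} equals $\|\bDel\|_F^2$ plus $M$ times a fixed form. The kernel of the fixed form consists of the $\bDel$ that vanish below row $s$ and for which $[\beta^j_l\Delta_{tl}]_{t,l\le s}$ is skew-Hermitian and annihilates the indicator vectors of the $s-p$ pilot groups. This kernel has real dimension $p^2$, so
\[
\tau_cF_j(\cS)=\big(s\tau_u-p^2/2\big)\log_2M+O(1).
\]
Since $s\ge2p$ and $p\le K$, Theorem~\ref{thTwo} shows that the largest common SE is
\begin{equation}
\frac{\tau_u-K/4}{\tau_c}\log_2M+O(1).
\end{equation}
Pilot contamination thus costs exactly $K/4$ samples per block in the pre-log factor, whereas doubling the pilot length costs $K$ samples.

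\section{Conclusion}

We bounded the UL mutual information under spatially correlated Rician fading from both sides by the same log-determinant. This gave the capacity region within a constant for one cell, cooperating cells, and two non-cooperating cells. It also gave an exact condition for full SE with any number of cells. With at least as many data samples as UEs, pilot contamination causes no pre-log loss unless two pilot-sharing UEs have asymptotically parallel covariance matrices and neither has a resolvable LoS component. The entire region of three or more cells remains open when \eqref{cond} and the hypotheses of Theorem~\ref{thNoPilot} fail, and Theorem~\ref{thThree} shows that it can depend on more than the pre-log factors of the $F_j$. We did not treat the downlink or the complexity of the decoders.

\appendices

\section{Useful Results}\label{appUse}

In the appendices, information is measured in nats, $T=\tau_u$, and $f_j(\cS)=\tau_c\ln(2)F_j(\cS)$. The BS index is omitted when it is fixed. In Appendices \ref{appUse}--\ref{appClosed}, $O(\cdot)$ hides absolute constants. In the later ones, it hides constants that are independent of $M$ and $\nu$.

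We use three classical facts about a polynomial map $\Lambda$ between real Euclidean spaces, with Jacobian matrix $D\Lambda$.
\begin{itemize}
\item \emph{Sard's theorem:} The set of values $\Lambda(\bz)$ for which $D\Lambda(\bz)$ is not surjective has measure zero.
\item \emph{Area formula:} If the dimensions are equal and $u\ge0$ is measurable, then $\int u\,|\det D\Lambda|\,d\bz=\int\sum_{\bz\in\Lambda^{-1}(\bv{v})}u(\bz)\,d\bv{v}$.
\item \emph{B\'ezout's theorem:} If the dimensions are equal, the number of solutions of $\Lambda(\bz)=\bv{v}$ with $\det D\Lambda(\bz)\ne0$ is at most the product of the degrees of the entries of $\Lambda$.
\end{itemize}

Fix a nonempty set $\cS$ of size $s$, let $n=2Ts$, and identify $\bX_\cS$ with $\bz\in\mathbb{R}^n$. The two entries of \eqref{Phi} lie in fixed real subspaces of dimensions at most $n$ and $T^2s$. Choose orthonormal bases of these subspaces. Let $\Psi(\bz)\in\mathbb{R}^d$ list the entries of $\bz$, followed by the coordinates of $\Phi_\cS$ in these bases. Then $d\le2n^2$, every entry of $\Psi$ is linear or homogeneous quadratic, and $Q_{\bz}(\bDel)=\|D\Psi(\bz)\bDel\|^2$.

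For $\cI\subseteq\{1,\dots,d\}$, let $\Psi_\cI$ be the corresponding subvector. If $|\cI|=n$, define
\[
P_\cI=\det D\Psi_\cI,\qquad B_\cI=\max_{\|\bz\|=1}|P_\cI(\bz)|,\qquad B=\max_\cI B_\cI\ge1 .
\]
Each $P_\cI$ is a homogeneous polynomial of degree at most $n$. Since the first $n$ rows of $D\Psi$ form an identity matrix, every smaller minor of $D\Psi$ is zero or equals some $\pm P_\cI$. Hence, every minor has magnitude at most $B(1+\|\bz\|^2)^{n/2}$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\max_\cI P_\cI(\bz)^2\le\det Q_{\bz}=\sum_\cI P_\cI(\bz)^2\le d^nB^2(1+\|\bz\|^2)^n .
\end{equation}
Let $\bv{g}\in\mathbb{R}^n$ have independent $\mathcal{N}(0,\frac12)$ entries, which corresponds to $\CN(0,1)$ data.

\begin{lemma}\label{lemPoly}
If $B_\cI>0$ and $\bz$ is a random vector with finite second moment, then
\begin{equation}\label{DV}
\E\{\ln|P_\cI(\bz)|\}\ge\ln B_\cI-2n\big(\KL(\bz\|\bv{g})+\ln3\big).
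\end{equation}
Moreover, $|f(\cS)-\ln B|=O(n\ln n)$.
\end{lemma}

\begin{IEEEproof}
Let $\bv{e}$ be a unit vector with $|P_\cI(\bv{e})|=B_\cI$, and write $\bv{g}=t\bv{e}+\bv{g}_\perp$ with $\bv{g}_\perp\perp\bv{e}$. By homogeneity, $|P_\cI(\bv{g})|=B_\cI\prod_i|t-\zeta_i|$. There are at most $n$ roots $\zeta_i\in\mathbb{C}$, and they depend only on $\bv{g}_\perp$, which is independent of $t$. The density of $t$ is at most $1/\sqrt\pi$, so every $\zeta\in\mathbb{C}$ satisfies
\[
\E\{|t-\zeta|^{-1/2}\}\le1+\frac{1}{\sqrt\pi}\int_{-1}^1\big(|x|^{-1/2}-1\big)dx<3 .
\]
H\"older's inequality gives $\E\{(B_\cI/|P_\cI(\bv{g})|)^{1/(2n)}\}\le3$. We obtain \eqref{DV} from the variational inequality $\E\{\varphi(\bz)\}\le\KL(\bz\|\bv{g})+\ln\E\{e^{\varphi(\bv{g})}\}$ with $\varphi=\frac1{2n}\ln(B_\cI/|P_\cI|)$.

Taking $\bz=\bv{g}$ and using \eqref{CB} gives $f(\cS)\ge\ln B-2n\ln3$. The last bound in \eqref{CB} and Jensen's inequality give $f(\cS)\le\ln B+\frac n2\ln\big(d(1+n/2)\big)$.
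\end{IEEEproof}

\begin{lemma}\label{lemNet}
There is a countable set $\cZ\subset\mathbb{R}^n$ such that every $\bz\in\mathbb{R}^n$ has some $\bz'\in\cZ$ with $\|\Psi(\bz)-\Psi(\bz')\|\le1$, and
\begin{equation}\label{net}
\ln\sum_{\bz'\in\cZ}e^{-2\|\bz'\|^2}\le\ln B+O(n\ln n).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\Psi'=\sqrt d\,\Psi$. Draw $\boldsymbol{\xi}\in[0,1]^d$ and $\bv{w}\in[0,1]^n$ independently and uniformly. For $\cI$ of size $p\in\{1,\dots,n\}$, define a map of $\mathbb{R}^{n+p}$ into itself by
\[
\Lambda_\cI(\bz,\blam)=\big(\Psi'_\cI(\bz),\ D\Psi'_\cI(\bz)^T\blam\big),\qquad\blam\in\mathbb{R}^p .
\]
Let $\cZ_\cI$ be the set of all $\bz$ for which $\Lambda_\cI(\bz,\blam)\in(\mathbb{Z}^p-\boldsymbol{\xi}_\cI)\times\{\bv{w}\}$ for some $\blam$. Let $\cZ$ be the union of these sets.

\emph{Covering.} The cells $\{\bz:\Psi'(\bz)+\boldsymbol{\xi}\in\bv{m}+[0,1]^d\}$, $\bv{m}\in\mathbb{Z}^d$, cover $\mathbb{R}^n$. They are compact because $\Psi$ contains $\bz$, and the values of $\Psi$ on one cell are within distance $1$ of each other. Almost surely $\bv{w}\ne\bv{0}$. By Sard's theorem, it also holds almost surely that no set $\mathbb{Z}^{|\cI|}-\boldsymbol{\xi}_\cI$, of any dimension, contains a critical value of $\Psi'_\cI$.

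Minimize $\bv{w}^T\bz$ over a nonempty cell, and let $\cI$ index the active constraints at a minimizer. Their gradients are linearly independent, so $|\cI|\le n$. The Lagrange multiplier rule gives $\bv{w}=D\Psi'_\cI(\bz)^T\blam$, and in particular $\cI\ne\emptyset$. Thus, almost surely, every nonempty cell meets $\cZ$.

\emph{Weight.} Let $\mathcal{E}$ be the set of $(\bz,\blam)$ with $D\Psi'_\cI(\bz)^T\blam\in[0,1]^n$. Averaging a sum over $\mathbb{Z}^p-\boldsymbol{\xi}_\cI$ produces an integral over $\mathbb{R}^p$. The area formula therefore gives
\begin{equation}\label{weight}
\E\Big\{\sum_{\bz\in\cZ_\cI}e^{-2\|\bz\|^2}\Big\}\le\int_{\mathcal{E}}e^{-2\|\bz\|^2}|\det D\Lambda_\cI|\,d\bz\,d\blam .
\end{equation}
For $\cJ\subseteq\{1,\dots,n\}$ of size $p$, let $m_{\cI\cJ}(\bz)$ be the minor of $D\Psi'$ with rows $\cI$ and columns $\cJ$, and let $\Lambda_{\cI\cJ}(\bz,\blam)=(\bz_\cJ,D\Psi'_\cI(\bz)^T\blam)$. Laplace expansion along the first $p$ rows gives
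\[
|\det D\Lambda_\cI|\le\sum_\cJ|m_{\cI\cJ}(\bz)|\,|\det D\Lambda_{\cI\cJ}| .
\]
Since $(1+x)^{n/2}\le n^{n/2}e^{x/2}$ for $x\ge0$, we have
\[
e^{-2\|\bz\|^2}|m_{\cI\cJ}(\bz)|\le(dn)^{n/2}B\,e^{-\|\bz_\cJ\|^2}.
\]
The map $\Lambda_{\cI\cJ}$ has $p$ linear entries and $n$ entries of degree at most two, and it sends $\mathcal{E}$ into $\mathbb{R}^p\times[0,1]^n$. The area formula and B\'ezout's theorem give
\[
\int_{\mathcal{E}}e^{-\|\bz_\cJ\|^2}|\det D\Lambda_{\cI\cJ}|\,d\bz\,d\blam\le2^n\pi^{p/2}.
\]
There are at most $(d+1)^n2^n$ pairs $(\cI,\cJ)$. Summing \eqref{weight} over $\cI$, the expected weight of $\cZ$ is at most $B\big(4(d+1)\sqrt{\pi dn}\big)^n$. Some realization has both the covering property and at most this weight. It is countable because its weight is finite.
\end{IEEEproof}

\begin{lemma}\label{lemEntropy}
Let $\bX_\cS^\nu$ be independent of $\bX_{\cS^c}^\nu$. Let $\bz^\nu=(\bz[1],\dots,\bz[\nu])$ be generated from $\bX_\cS^\nu$ and independent auxiliary randomness, with a bounded joint density and finite second moments. Suppose that each entry of $\Psi(\bz[b])$ can be estimated from $(\bY^\nu,\bX^\nu_{\cS^c})$ with a mean absolute error whose average over $b$ is at most $\eta$. If $B_\cI>0$, then
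\begin{equation}\label{entropy}
I\big(\bX_\cS^\nu;\bY^\nu\,\big|\,\bX_{\cS^c}^\nu\big)\ge h(\bz^\nu)+\sum_{b=1}^\nu\E\{\ln|P_\cI(\bz[b])|\}-\nu n\ln(4e\eta).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\bv{v}=(\Psi_\cI(\bz[b]))_b$. The map $\bz^\nu\mapsto\bv{v}$ has absolute Jacobian determinant $J=\prod_b|P_\cI(\bz[b])|$, which is positive almost everywhere, so $\bv{v}$ has a density $p_{\bv{v}}$. Jensen's inequality, the area formula, and B\'ezout's theorem give
\[
\E\Big\{\ln\frac{p_{\bv{v}}(\bv{v})J}{p_{\bz^\nu}(\bz^\nu)}\Big\}\le\ln\int p_{\bv{v}}(\bv{v}(\bz^\nu))\,J\,d\bz^\nu\le\nu n\ln2 .
\]
That is, $h(\bv{v})\ge h(\bz^\nu)+\E\{\ln J\}-\nu n\ln2$. A real random variable with mean absolute value $x$ has entropy at most $\ln(2ex)$. Subadditivity and concavity thus give $h(\bv{v}|\bY^\nu,\bX^\nu_{\cS^c})\le\nu n\ln(2e\eta)$. By data processing, the left side of \eqref{entropy} is at least $h(\bv{v})-h(\bv{v}|\bY^\nu,\bX^\nu_{\cS^c})$.
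\end{IEEEproof}

\section{Proof of Lemma \ref{lemKL} and Lemma \ref{lemEst}}\label{appStat}

For Lemma~\ref{lemKL}, note that $\bSig,\bSig'\succeq\bI$. The mean term of the Gaussian relative entropy is therefore at most $\|\bmu-\bmu'\|^2$. The covariance term is at most its symmetrized version
\[
\tr\big(\bSig'^{-1}\bSig+\bSig^{-1}\bSig'-2\bI\big)=\tr\big(\bSig'^{-1}(\bSig-\bSig')\bSig^{-1}(\bSig-\bSig')\big)\le\|\bSig-\bSig'\|_F^2 .
\]
The nonzero entries of $\bmu-\bmu'$ and $\bSig-\bSig'$ are those of $\Phi_\cS(\bX)-\Phi_\cS(\bX')$, with the data-pilot part appearing twice up to conjugation. This proves the lemma.

For Lemma~\ref{lemEst}, we have $\Phi_\cS=\Phi_\cU-\Phi_{\cS^c}$, where the last term is known. It is thus enough to estimate
\[
\mathrm{Re}\{\bv{v}^H\bmu+\tr(\bv{A}(\bSig-\bI))\},\qquad\|\bv{v}\|\le1,\quad\|\bv{A}\|_F\le1 .
\]
Let $\bPi_0$ be the orthogonal projection onto the complement of $\mathrm{span}\{\hb_k:k\in\cU\}$, and let $\bPi=\bI\otimes\bPi_0$. We use the estimate
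\[
\mathrm{Re}\{\bv{v}^H\bv{y}+\tr(\bv{A}\bPi(\bv{y}\bv{y}^H-\bI)\bPi)\}.
\]
With $E=\sum_k\|\bv{u}_k\|^2$, we have $\|\bSig\|_2\le1+\rho E$. The first term of the estimate is unbiased and has variance at most $1+\rho E$. Since $\bPi\bv{y}$ is a zero-mean circularly symmetric Gaussian vector, the second term has variance at most $\|\bSig\|_2^2\|\bv{A}\|_F^2\le(1+\rho E)^2$. Its bias is at most
\[
\sum_k\|\bv{u}_k\|^2\,\|\bR_k-\bPi_0\bR_k\bPi_0\|_F\le2\sqrt N\rho E ,
\]
because $\bI-\bPi_0$ has rank at most $N$. Adding the bias and the two standard deviations completes the proof.

\section{Proof of Theorem \ref{thGap} and Corollary \ref{corRegion}}\label{appGap}

We begin with \eqref{upper}. Take $\cZ$ from Lemma~\ref{lemNet}, and let $Z$ denote the sum in \eqref{net}. For given $\bX_{\cS^c}$, write $P_{\bz}$ for the output distribution when $\bX_\cS=\bz$, and define
\[
\bar P=\frac1Z\sum_{\bz'\in\cZ}e^{-2\|\bz'\|^2}P_{\bz'} .
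\]
For any $\bz$, keep only the term of a point $\bz'$ with $\|\Psi(\bz)-\Psi(\bz')\|\le1$. Lemma~\ref{lemKL} and $\|\bz'\|\le\|\bz\|+1$ give
\[
\KL(P_{\bz}\|\bar P)\le\KL(P_{\bz}\|P_{\bz'})+\ln Z+2\|\bz'\|^2\le\ln Z+6+4\|\bz\|^2 .
\]
Mutual information is at most the average relative entropy to any fixed output distribution. Using the product of these mixtures over the blocks, the power constraint, and Lemma~\ref{lemPoly}, we obtain
\[
\frac1\nu I\big(\bX_\cS^\nu;\bY^\nu\,\big|\,\bX_{\cS^c}^\nu\big)\le\ln Z+6+2n\le f(\cS)+O(n\ln n).
\]

For \eqref{lower}, apply Lemma~\ref{lemEntropy} with $\nu=1$, $\bz=\bX_\cS$, and $B_\cI=B$. We can take $\eta=4\sqrt N(1+\rho N\tau_c)$, by using Lemma~\ref{lemEst} for the coordinates of $\Phi_\cS$ and the estimate $0$ for the entries of $\bz$. Since $h(\bz)>0$ and $\KL(\bz\|\bv{g})=0$, Lemma~\ref{lemPoly} gives
\[
I(\bX_\cS;\bY|\bX_{\cS^c})\ge\ln B-2n\ln3-n\ln(4e\eta)\ge f(\cS)-O\big(n\ln(2N\tau_c(1+\rho))\big).
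\]
As $n=2\tau_u|\cS|\le2N\tau_c$, both remainders have the form required by \eqref{gap}.

Part (a) of the corollary follows from Fano's inequality and \eqref{upper}. For (b), let every BS decode all messages from Gaussian random codebooks. By the multiple-access coding theorem \cite[Ch.~4]{EGK}, it suffices that the sum SE of each $\cS$ is at most $I(\bX_\cS;\bY_j|\bX_{\cS^c})/\tau_c$, in bits, for every $j$. Let $\cS'=\{k\in\cS:\SE_k>\Gamma\}$. The sum of $[\SE_k-\Gamma]^+$ over $\cS$ is at most $F_j(\cS')-|\cS'|\Gamma$. Now use \eqref{lower} for $\cS'$ and $I(\bX_{\cS'};\bY_j|\bX_{\cS'^c})\le I(\bX_\cS;\bY_j|\bX_{\cS^c})$. For (c), decoding each UE separately achieves
\begin{equation}\label{chain}
I(\bx_k;\bY_j)=I(\bX;\bY_j)-I(\bX_{\cU\setminus\{k\}};\bY_j|\bx_k)
\end{equation}
per block. Apply \eqref{lower} to the first term and \eqref{upper} to the second.

\section{Proof of Theorem \ref{thClosed}}\label{appClosed}

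Let $\bX_0$ consist of the first $s$ columns of $\bI_T$, and write $Q_0=Q_{\bX_0}$. Expanding \eqref{Q} gives
\begin{equation}\label{Q0}
Q_0(\bDel)=\|\bDel\|_F^2+\sum_{t=1}^T\Big\|\sum_{l=1}^s\Delta_{tl}\ba_l\Big\|^2
+\sum_{t,l\le s}\|\Delta_{tl}\bR_l+\Delta_{lt}^*\bR_t\|_F^2
+2\sum_{t>s}\sum_{l=1}^s|\Delta_{tl}|^2\|\bR_l\|_F^2 .
\end{equation}
Let $\bv{d}_t=[\Delta_{t1}\,\dots\,\Delta_{ts}]^T$, and let $\bv{d}$ stack $\bv{d}_1,\dots,\bv{d}_s$. Then
\[
Q_0(\bDel)=\sum_{t>s}\bv{d}_t^H\bv{V}\bv{d}_t+\bv{d}^H(\bI_s\otimes\bv{V})\bv{d}+\mathrm{Re}\{\bv{d}^T\bv{W}\bv{d}\}.
\]
Each term with $t>s$ has real determinant $(\det\bv{V})^2$. In the unitarily equivalent coordinates $(\bv{d},\bv{d}^*)/\sqrt2$, the remaining part is represented by the block matrix in \eqref{closed}. Hence, $\bar f=\frac12\ln\det Q_0$ equals $\tau_c\ln(2)\bar F_j(\cS)$.

By \eqref{CB} and Lemma~\ref{lemPoly}, $\bar f\le f(\cS)+O(n\ln n)$. For the reverse inequality, write $\bX_\cS=\bv{A}\bX_0$, where $\bv{A}\in\mathbb{C}^{T\times T}$ has independent $\CN(0,1)$ entries. Factoring $\bv{A}$ out of the three terms in \eqref{Q} gives $Q_{\bX}(\bv{A}\bDel)\le(1+\|\bv{A}\|_F^2)^2Q_0(\bDel)$. Taking determinants,
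\[
|\det\bv{A}|^{4s}\det Q_{\bX}\le(1+\|\bv{A}\|_F^2)^{2n}\det Q_0 .
\]
By Gram--Schmidt orthogonalization, $|\det\bv{A}|^2$ is a product of unit-scale gamma variables with shapes $1,\dots,T$. The first has expected logarithm greater than $-1$, and the others have positive expected logarithms. Jensen's inequality then gives $f(\cS)\le\bar f+n\ln(1+T^2)+s$.

\section{Proof of Theorem \ref{thFull} and Theorem \ref{thTwo}}\label{appFull}

Consider a sequence of codes with vanishing error probability, in which UE $k$ sends $r_k$ nats per block. For each $M$, we let $\nu\to\infty$. Define the dithered inputs
\[
\bz_k[b]=\bx_k[b]+M^{-1/2}\bv{g}_k[b],
\]
where the $\bv{g}_k[b]\sim\CN(\bv{0},\bI_T)$ are independent of each other and of everything else. For a given $\cS$, let $\bz[b]$ collect the vectors $\bz_k[b]$, $k\in\cS$. Assumptions 1--2 give
\[
\|\Psi(\bz)-\Psi(\bz')\|=O\big(\sqrt M\,\|\bz-\bz'\|\,(1+\|\bz\|+\|\bz'\|)\big).
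\]
By the power constraint, it follows that at every BS
\begin{equation}\label{dither}
\sum_b\E\big\{\|\Psi(\bz[b])-\Psi(\bX_\cS[b])\|^2\big\}=O(\nu).
\end{equation}
Together with Lemma~\ref{lemEst}, this shows that Lemma~\ref{lemEntropy} applies to $\bz^\nu$ with $\eta=O(1)$.

For $k\in\cU_j$, Fano's inequality and the chain rule give
\[
\nu r_k\le I(\bx_k^\nu;\bz_k^\nu)+I\big(\bx_k^\nu;\bY_j^\nu\,\big|\,\bz_k^\nu,\bX^\nu_{\cU\setminus\{k\}}\big)+o(\nu).
\]
The first term equals $h(\bz_k^\nu)+\nu T\ln(M/(\pi e))$. The second is at most the average relative entropy to the output distribution obtained by sending $\bz_k^\nu$ in place of $\bx_k^\nu$. This is $O(\nu)$ by Lemma~\ref{lemKL} and \eqref{dither}. Since the UEs are independent, we obtain
\begin{equation}\label{hz}
h(\bz^\nu)\ge\nu\sum_{k\in\cS}(r_k-T\ln M)-O(\nu).
\end{equation}

\emph{Proof of Theorem~\ref{thFull}.} Sufficiency is Corollary~\ref{corRegion}(c). For necessity, suppose that $r_i\ge T\ln M-O(1)$ for all $i$. Take $k\in\cU_j$ and $\cS=\cU\setminus\{k\}$. By \eqref{hz}, $h(\bz^\nu)\ge-O(\nu)$. Therefore,
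\[
\sum_b\KL(\bz[b]\|\bv{g})\le-h(\bz^\nu)+\frac{\nu n}{2}\ln\pi+\sum_b\E\{\|\bz[b]\|^2\}\le O(\nu).
\]
Lemmas \ref{lemPoly} and \ref{lemEntropy} with $B_\cI=B$ now give $I(\bX_\cS^\nu;\bY_j^\nu|\bx_k^\nu)\ge\nu f_j(\cS)-O(\nu)$. This also holds trivially if $\cS$ is empty. Fano's inequality, the $\nu$-block version of \eqref{chain}, and \eqref{upper} yield
\[
r_k\le f_j(\cU)-f_j(\cU\setminus\{k\})+O(1),
\]
which proves \eqref{cond}.

\emph{Proof of Theorem~\ref{thTwo}.} Achievability is Corollary~\ref{corRegion}(b). The converse follows from the next lemma with $\cS_1=\cS\cap\cU_j$ and $\cS_2=\cS\setminus\cU_j$, for $j=1,2$.

\begin{lemma}\label{lemOuter}
Let Assumptions 1--2 hold, with $\tau_p\ge1$ and any $L$. Let $\cS$ be the disjoint union of $\cS_1\subseteq\cU_j$ and a set $\cS_2$ of UEs with mutually orthogonal pilots. Then achievable rates satisfy $\sum_{k\in\cS}r_k\le f_j(\cS)+O(1)$.
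\end{lemma}

\begin{IEEEproof}
By \eqref{upper} and the chain rule,
\[
\nu f_j(\cS)+O(\nu)\ge I\big(\bX^\nu_{\cS_1};\bY_j^\nu\,\big|\,\bX^\nu_{\cS^c}\big)+I\big(\bX^\nu_{\cS_2};\bY_j^\nu\,\big|\,\bX^\nu_{\cS_2^c}\big).
\]
The first term is at least $\nu\sum_{k\in\cS_1}r_k-o(\nu)$ by Fano's inequality. The Gram matrix $\bv{G}$ of the signatures of $\cS_2$ at BS $j$ satisfies $\bv{G}\succeq\tau_p\,\mathrm{diag}(\|\bR^j_k\|_F^2)$. Apply Lemma~\ref{lemEntropy} to $\cS_2$, with $\cI$ indexing the coordinates of the first entry of \eqref{Phi}. Then $|P_\cI|=(\det\bv{G})^T$, so $\ln|P_\cI|\ge|\cS_2|T\ln M-O(1)$. By \eqref{hz}, the second term is at least $\nu\sum_{k\in\cS_2}r_k-O(\nu)$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thAngle} and Theorem \ref{thNoPilot}}\label{appAngle}

Fix $k\in\cU_j$, and consider \eqref{Q0} at BS $j$ with $\cS=\cU$. Setting $\bdel_k=\bv{0}$ gives the corresponding form for $\cU\setminus\{k\}$, up to a permutation of the rows of $\bDel$. If $Q_0(\bDel)\ge Q'(\bdel_k)$ for a positive definite form $Q'$, then the Schur complement of this restriction dominates $Q'$. Theorem~\ref{thClosed} then gives
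\begin{equation}\label{Schur}
f_j(\cU)-f_j(\cU\setminus\{k\})\ge\tfrac12\ln\det Q'-O(1).
\end{equation}
Call a scalar function of $\bDel$ \emph{small} if it is $O(\sqrt{Q_0(\bDel)/M})$, uniformly in $\bDel$. We read off three facts from \eqref{Q0}:
\begin{enumerate}
\item[(i)] $\Delta_{tl}$ is small for $t>N$, and $\mathrm{Re}\{\Delta_{ll}\}$ is small.
\item[(ii)] If $\hb_l$ is resolvable, then $\Delta_{tl}$ is small for all $t$, because $\|\sum_i\Delta_{ti}\hb_i\|^2\le Q_0(\bDel)$.
\item[(iii)] If $t\le N$ and $\theta_{tl}\ge\varepsilon$ for a fixed $\varepsilon>0$, then $\Delta_{tl}$ is small, because $\|\Delta_{tl}\bR_l+\Delta_{lt}^*\bR_t\|_F\ge|\Delta_{tl}|\,\|\bR_l\|_F\sin\theta_{tl}$.
\end{enumerate}

\emph{Proof of Theorem~\ref{thAngle}(a).} We show that every $\Delta_{tk}$ is small. Then $Q'$ can be taken as a constant times $M\|\bdel_k\|^2$, so \eqref{Schur} gives \eqref{cond}. By (i) and (ii), we may assume that $t\le N$ and that $\hb_k$ is not resolvable. There is then an $\varepsilon>0$ such that, for large $M$, every $i\in\cP_k\setminus\{k\}$ has $\theta_{ki}\ge2\varepsilon$ or a resolvable LoS component.

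If $\theta_{tk}\ge\varepsilon$, use (iii). Otherwise, the triangle inequality for angles gives $\theta_{ti}\ge\varepsilon$ whenever $\theta_{ki}\ge2\varepsilon$. By (ii) and (iii), $\Delta_{ti}$ is then small for all $i\in\cP_k\setminus\{k\}$. Since distinct pilots are orthogonal,
\[
\tau_p\Big\|\sum_{i\in\cP_k}\Delta_{ti}\bR_i\Big\|_F^2\le\Big\|\sum_{i\in\cU}\Delta_{ti}\ba_i\Big\|^2\le Q_0(\bDel).
\]
All $\|\bR_i\|_F$ are of order $\sqrt M$, so $\Delta_{tk}$ is small as well.

\emph{Proof of Theorem~\ref{thAngle}(b).} Let $\cS=\{k,i\}$, relabeled as $\{1,2\}$, and let $\theta$ be the angle between the two matrices. Choose $\Delta_{tl}=\jmath(-1)^{t+l}/\|\bR_l\|_F$ for $t,l\in\{1,2\}$, where $\jmath=\sqrt{-1}$, and let the other entries be zero. Then $\|\bDel\|_F^2=\Theta(1/M)$. Every other term in \eqref{Q0} is zero or a fixed multiple of
\[
\Big\|\frac{\bR_1}{\|\bR_1\|_F}-\frac{\bR_2}{\|\bR_2\|_F}\Big\|_F^2\le\theta^2 .
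\]
Hence, one eigenvalue of $Q_0$ is $O(1+M\theta^2)$, and the other $4T-1$ are $O(M)$. Theorem~\ref{thClosed} and Lemma~\ref{lemOuter}, with $\cS_1=\{k\}$ and $\cS_2=\{i\}$, give
\[
r_k+r_i\le2T\ln M+\tfrac12\ln\big(M^{-1}+\theta^2\big)+O(1).
\]
The middle term tends to $-\infty$ along a subsequence, which rules out full SE.

\emph{Proof of Theorem~\ref{thNoPilot}.} The converse follows from Corollary~\ref{corRegion}(a) and \eqref{single}, since $\ba_k=\hb_k$. By (i) and (iii), the following are small: $\Delta_{tk}$ for $t\ne k$, $\Delta_{ki}$ for $i\ne k$, and $\mathrm{Re}\{\Delta_{kk}\}$. Row $k$ of the signature term in \eqref{Q0} and Assumption~2 then give
\[
|\Delta_{kk}|\,\|\hb_k\|\le\sqrt{Q_0(\bDel)}+\sum_{i\ne k}|\Delta_{ki}|\,\|\hb_i\|=O\big(\sqrt{Q_0(\bDel)}\big).
\]
Also, $|\Delta_{kk}|^2\le Q_0(\bDel)$. We can therefore choose a diagonal $Q'$ with $2T-1$ entries of order $M$ and one of order $1+\|\hb_k\|^2$. Now \eqref{Schur} and Corollary~\ref{corRegion}(c) give \eqref{box} up to $O(1)$.

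\section{Proof of Theorem \ref{thThree}}\label{appThree}

In both networks, $Q_{\bX}(\bDel)$ equals $\|\bDel\|_F^2$ plus $M$ times a form that does not depend on $M$. Let $q$ be the largest rank of that form over $\bX_\cS$. Then $\max_{\|\bX_\cS\|_F=1}\det Q_{\bX}=\Theta(M^q)$, so \eqref{CB} and Lemma~\ref{lemPoly} give $f_j(\cS)=\frac q2\ln M+O(1)$. The number $q$ is the largest Jacobian rank of the map
\[
\bX_\cS\mapsto\Big(\Big(\sum_{k\in\cP\cap\cS}\beta^j_k\bx_k\Big)_{\cP},\ \sum_{k\in\cS}\beta^j_k\bx_k\bx_k^H\Big),
\]
where $\cP$ runs over the pilot groups. Multiply each $\bx_k$ by $(\beta^j_k)^{1/2}$, and apply within each group an orthogonal change of columns that turns the weighted sum into a positive multiple of one column. The second entry becomes the unweighted sum of outer products of the new columns. Thus, $q$ does not depend on the $\beta^j_k$, which proves the first claim. Counting output dimensions gives $q\le2KT+T^2$.

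In network A, all BSs have the same output distribution given $\bX$, so BS $1$ can decode every message. Fano's inequality and \eqref{upper} with $\cS=\cU$ give the bound on $C_A$.

In network B, let $A=\lfloor M^{1/4}/\ln M\rfloor$. Let the real and imaginary parts of all data symbols be independent and uniform on $\{1,\dots,A\}/(\sqrt2A)$, which meets the power constraint. Take $k\in\cU_j$. By Lemma~\ref{lemEst}, BS $j$ can estimate each real coordinate of
\[
\sqrt2\,\bx_k+\sum_{i\in\cP_k\setminus\{k\}}\bx_i
\]
with mean absolute error $O(M^{-1/2})$. For integers $(a,b)\ne(0,0)$ with $|a|\le A$ and $|b|\le(L-1)A$, the bound $|2a^2-b^2|\ge1$ gives $|\sqrt2a+b|\ge1/((L+1)A)$. Hence, the value of such a coordinate determines the corresponding coordinate of $\bx_k$, and its possible values are separated by at least $1/(\sqrt2(L+1)A^2)$.

Since $A^2=o(\sqrt M)$, Markov's inequality shows that rounding recovers $\bx_k$ with probability $1-o(1)$. Fano's inequality then gives
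\[
I(\bx_k;\bY_j)\ge(1-o(1))\,2T\ln A-\ln2=\big(T/2-o(1)\big)\ln M .
\]
These rates are simultaneously achievable by decoding each UE separately, and summing over the $LK$ UEs gives the bound on $C_B$. Finally, $LKT/2>KT+T^2/2$ is equivalent to $T<(L-2)K$.

\end{document}
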